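# Low-Rank Matrix Estimation From Coded Diffraction Patterns With Nearly Optimal Sample Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study rank-one projections generated by $L$ random diagonal masks and one Fourier or Hadamard transform. For positive semidefinite matrices these projections are coded diffraction patterns. We show that, with high probability, $L=O(r\log^{18}d)$ masks permit stable recovery of all $d\times d$ matrices of rank $r$ simultaneously. The number of measurements is therefore $rd$ up to logarithmic factors. The earlier guarantees for random coded diffraction patterns concern a single matrix of rank one. Recovery is achieved by convex optimization, and also by an unlifted iteration that starts from zero and halves its error bound at each step, whatever the condition number. A step takes $\tilde O(r^2d)$ operations and $\tilde O(rd)$ memory, including the description of the measurements. Both results follow from a restricted isometry property that holds after the measurements are clipped.

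## 1 Introduction

We wish to estimate a matrix $M\in\mathbb C^{d_1\times d_2}$, of rank approximately $r$, from the observations
$$m_i=a_i^*Mb_i+\zeta_i,\qquad i=1,\dots,n, \tag{1}$$
where $\zeta$ is noise. We abbreviate (1) as $m=\mathcal A(M)+\zeta$, and write $d$ for the order of the dimensions.

With independent Gaussian vectors, semidefinite relaxation succeeds at the optimal sample size $n\asymp rd$ [2, 3, 4], but it works with $d^2$ variables. Bahmani and Lee [1] proposed an unlifted convex estimator with $O(rd)$ variables. Together with its initialization, it requires $n\gtrsim\kappa^4r^2d$ up to logarithms, where $\kappa$ is the condition number. They also treated a partially derandomized model based on $t$-designs.

Reducing the number of variables does not by itself make recovery scalable. Storing $rd$ unstructured measurement vectors takes $rd^2$ numbers, which is more than the lifted variable needs. Moreover, an imaging system produces whole diffraction patterns, whose $d$ entries share one mask and are strongly dependent. We show that such patterns support recovery at a sample size linear in the rank, with no dependence on $\kappa$, and at a cost nearly linear in $d$.

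### 1.1 Clipped thresholding

On $\mathbb C^n$ we use the normalized norms and the real inner product
$$\|u\|_{L_p}=\Big(\frac1n\sum_i|u_i|^p\Big)^{1/p},\qquad \langle u,v\rangle=\frac1n\operatorname{Re}\sum_i\bar u_iv_i .$$
For matrices, $\langle G,H\rangle=\operatorname{Re}\operatorname{tr}(G^*H)$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. Norms on $\mathbb C^d$ are not normalized. The clipping map $[z]_K=z\min\{1,K/|z|\}$ acts entrywise. It is the projection onto a disk, and hence is $1$-Lipschitz.

Let $u^\circ$ denote the vector $u$ with the mean of its entries subtracted, and put $\mathcal B(H)=\mathcal A(H)^\circ$. Starting from $Z_0=0$ and a number $\tau_0\ge\|M\|_F$, the estimator iterates
$$W_t=Z_t-\mathcal B^*\big([\mathcal B(Z_t)-m^\circ]_{K\tau_t}\big),\qquad Z_{t+1}=P_tW_t,\qquad \tau_{t+1}=\tau_t/2 . \tag{2}$$
Here $K$ is polylogarithmic, and $P_t$ is any orthogonal projector of rank at most $4r$ such that
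$$\|(I-P_t)W_t\|\le2\sigma_{4r+1}(W_t). \tag{3}$$
The iterates are stored in factored form, and $W_t$ is only ever applied to vectors. Our results can be summarized as follows.

**Theorem (informal).** *One random draw of $r\,\mathrm{polylog}(d)$ masks allows every matrix of rank $r$ to be recovered from its $rd\,\mathrm{polylog}(d)$ masked Fourier measurements. The iteration (2) reaches relative accuracy $\varepsilon$ in $r^2d\,\mathrm{polylog}(d)\log(1/\varepsilon)$ operations.*

### 1.2 Sketching models

Let $d\ge2$, and let $F\in\mathbb C^{d\times d}$ satisfy
$$|F_{kj}|=1,\qquad F^*F=dI .$$
Examples are the discrete Fourier transform in any number of spatial dimensions and the Walsh–Hadamard transform. The masks are $D_l=\operatorname{diag}(g_{l1},\dots,g_{ld})$ for $l=1,\dots,L$. Their entries are independent copies of a random variable $g$ with
$$\mathbb Eg=0,\qquad\mathbb E|g|^2=1,\qquad|g|\le\mu .$$
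The $n=Ld$ measurements of a matrix $H\in\mathbb C^{d\times d}$ are
$$\mathcal A(H)_{lk}=(FD_lHD_l^*F^*)_{kk}. \tag{4}$$
Throughout, $C,C_0,C_1,\dots$ depend only on $\mu$, and $C$ may change from line to line. Each model specifies a space $\mathbb V$ of unknown matrices.

#### 1.2.1 Two-sided sketching

Here $d=d_1+d_2$, and $\mathbb V=\mathbb C^{d_1\times d_2}$ is identified with the upper right block of $\mathbb C^{d\times d}$. Then (4) takes the form (1) with $[a_{lk};\,b_{lk}]=D_l^*F^*e_k$. Nothing more is required of $g$, so random signs are allowed.

#### 1.2.2 Coded diffraction

Here $\mathbb V=\mathbb C^{d\times d}$, and we also assume
$$\mathbb Eg^2=0,\qquad\mathbb E|g|^4=2 .$$
These are the moment conditions of the admissible masks of [6], and the octanary masks satisfy them. The choice $M=xx^*$ gives the diffraction patterns $|FD_lx|^2$. A positive semidefinite $M$ of rank $r$ describes a partially coherent field with $r$ modes.

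### 1.3 Discussion and related work

For a fixed signal, that is, a fixed $M$ of rank one, Candès, Li and Soltanolkotabi [6] proved that $O(\log^4d)$ masks suffice. Gross, Krahmer and Kueng [7] lowered this to $O(\log^2d)$, and Huang and Li [8] recently reached the optimal $O(\log d)$. Stability and nonconvex methods in the rank-one case are studied in [9, 10]. We know of no earlier guarantee for these measurements that is linear in the rank, even for a fixed matrix. Our guarantee also holds for all matrices at once and for every $F$ as above. Whether the special structure of the Fourier basis is needed was asked in [7].

For independent rank-one projections, hard thresholding [5] and factored least squares [11] have guarantees at optimal or nearly optimal sample size. There, applying the measurement operator takes $\Omega(d^2)$ operations. Liu [12] proved a restricted isometry property for $rd\,\mathrm{polylog}(d)$ Pauli measurements, which are sampled independently and have full rank.

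We do not determine the exact power of the logarithm, and we have not optimized the exponent $18$. For one fixed signal of rank one, the bound in [8] is better than ours.

The ordinary restricted isometry property fails for rank-one projections [2]. In addition, (4) consists of only $L$ independent groups, so the small-ball argument of [1] does not apply. We order the coordinates by their weight in the matrix and split the matrix into blocks, each of which is linear in one group of mask entries. Our main estimate (Lemma 5) bounds two seminorms uniformly over all such blocks. The first shows that large measurements carry little mass. The second shows that the clipped energy hardly changes when signs of coordinates are flipped. After a random sign flip, the energy can be computed directly.

Several ingredients come from earlier work. Chaining in operator norm with Maurey's empirical method is used in [14, 12, 15]. Conditioning on the masks at the large coordinates of a vector appears in Cherapanamjeri and Nelson [13]. The iteration (2) combines singular value projection [16] with truncated gradients [17] and approximate projections [18]. Condition (8) below is a form of restricted approximate invertibility [19]. The passage from a lower isometry to convex recovery is standard [20, 21].

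## 2 Main results

Let $M_r$ be a best rank-$r$ approximation of $M$. For a noise level $\eta\ge\|\zeta\|_{L_2}$, define
$$\rho=\eta+\frac{\|M-M_r\|_*}{\sqrt r}.$$

**Theorem 1 (Convex desketching).** *In either model, let $1\le r\le d$ and*
$$L\ge Cr\log^{18}d . \tag{5}$$
*With probability at least $1-d^{-10}$, the following holds simultaneously for all $M\in\mathbb V$, all $\zeta$ and all $\eta\ge\|\zeta\|_{L_2}$. Every solution $\hat M$ of*
$$\min_{Z\in\mathbb V}\|Z\|_*\quad\text{subject to}\quad\|\mathcal A(Z)-m\|_{L_2}\le\eta \tag{6}$$
*satisfies $\|\hat M-M\|_F\le8\rho$. In the coded diffraction model with $M\succeq0$, the same bound holds for every $\hat M\succeq0$ that satisfies the constraint.*

The next theorem gives an error of the same order without lifting.

**Theorem 2 (Unlifted desketching).** *Let $K=C_1\log^4(2n)$. On the event of Theorem 1, for all $M$, $\zeta$ and $\eta$ as there, the iteration (2)–(3) satisfies*
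$$\|Z_t-M\|_F\le2^{-t}\tau_0\qquad\text{for every $t$ with }2^{-t}\tau_0\ge26\rho .$$
*Suppose that $F$ and $F^*$ can be applied in $O(d\log d)$ operations. Then each step can be performed in $O(rn\log^2d)$ arithmetic operations and $O(n)$ memory, by a randomized routine that fails with probability at most $d^{-10}$.*

For noiseless data of rank at most $r$ we have $\rho=0$, and inequality (10) below shows that $\tau_0=2\|m\|_{L_2}$ is a valid choice.

The dependence on $r$ is optimal, because any method needs $n\gtrsim rd$ when $d_1\asymp d_2$. In the coded diffraction model, one logarithm is also necessary. Indeed, the bound of Theorem 1 forces $\|h\|\le8\|h\|_1/\sqrt r$ for every real $h$ in the kernel of the $L\times d$ matrix $(|g_{lj}|^2)$, as one sees by taking $M=\operatorname{diag}(h)$. By the Garnaev–Gluskin theorem [22], this requires $L\gtrsim r\log(ed/r)$ for any masks, once $r$ exceeds an absolute constant.

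## 3 Proof of the main theorems

We first reduce both theorems to a deterministic property of $\mathcal B$, and then verify that property. Define
$$\mathcal K_r=\{H\in\mathbb C^{d\times d}:\ \|H\|_F\le1,\ \|H\|_*\le\sqrt r\}.$$
Since $F^*F=dI$, the mean of the $l$th pattern is
$$\frac1d\sum_k\mathcal A(H)_{lk}=\sum_j|g_{lj}|^2H_{jj}.$$
In particular, every pattern of a matrix with zero diagonal has mean zero, and $\mathcal B=\mathcal A$ on such matrices.

### 3.1 A deterministic sufficient condition for recovery

**Proposition 1.** *Suppose that all $G,H\in\mathcal K_{64r}\cap\mathbb V$ satisfy*
$$K\,\|\mathcal BH-[\mathcal BH]_K\|_{L_1}\le\tfrac1{64}, \tag{7}$$
$$\big|\langle[\mathcal BG]_K,\mathcal BH\rangle-\langle G,H\rangle\big|\le\tfrac1{32}, \tag{8}$$
*and that*
$$\max_j\Big|\frac1L\sum_l|g_{lj}|^2-1\Big|\le\tfrac1{10}. \tag{9}$$
*Then the error bounds of Theorems 1 and 2 hold.*

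*Proof.* We have $\langle[v]_K,v\rangle\le\|v\|_{L_2}^2$ and $\|\mathcal BH\|_{L_2}\le\|\mathcal AH\|_{L_2}$. Thus (8), applied with $G=H$ after scaling, gives
$$\|H\|_F\le2\|\mathcal AH\|_{L_2}\qquad\text{whenever }H\in\mathbb V,\ \|H\|_*\le8\sqrt r\|H\|_F. \tag{10}$$

*Convex recovery.* Let $H=\hat M-M$, so that $\|\mathcal AH\|_{L_2}\le2\eta$. By (10),
$$\|H\|_F\le4\eta+\frac{\|H\|_*}{8\sqrt r}. \tag{11}$$
In both cases of Theorem 1,
$$\|\hat M\|_*\le\|M\|_*+2\eta+\tfrac1{10}\|H\|_* .$$
For a minimizer of (6), this holds because $M$ is feasible. In the semidefinite case, $\|\hat M\|_*-\|M\|_*=\operatorname{tr}H$, and by (9) this trace differs from the mean of $\mathcal AH$ by at most $\|H\|_*/10$.

Let $H_\perp$ be the compression of $H$ to the orthogonal complements of the column and row spaces of $M_r$. Then $\|M_r+H_\perp\|_*=\|M_r\|_*+\|H_\perp\|_*$, and $H-H_\perp$ has rank at most $2r$. The triangle inequality yields
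$$\tfrac9{10}\|H\|_*\le2\sqrt{2r}\,\|H\|_F+2\|M-M_r\|_*+2\eta . \tag{12}$$
Substituting (12) into (11) gives $\|H\|_F\le8\rho$.

*The iteration.* Suppose that $\tau=\tau_t\ge52\rho$ and that $E=Z_t-M$ satisfies $\|E\|_F\le\tau$. We show that $\|Z_{t+1}-M\|_F\le\tau/2$.

Put $M'=M_{2r}$. Since $\sigma_{2r+1}(M)\le\|M-M_r\|_*/r$, we have $\|M-M'\|_F\le\rho$. Also $\|M-M'\|_*\le\sqrt r\rho$. The matrix $Z_t-M'$ has rank at most $6r$ and Frobenius norm at most $2\tau$. Hence $\|E\|_*\le6\sqrt r\,\tau$, and $E/\tau\in\mathcal K_{64r}$.

The vector $w=[\mathcal BE-\zeta^\circ]_{K\tau}-[\mathcal BE]_{K\tau}$ satisfies $\|w\|_{L_2}\le\eta$ and $\|w\|_\infty\le2K\tau$. For $H\in\mathcal K_{64r}\cap\mathbb V$, (8) implies $\|[\mathcal BH]_K\|_{L_2}\le2$. With (7), this gives
$$|\langle w,\mathcal BH\rangle|\le2\eta+\tau/32 .$$
Now apply (8) with $G=E/\tau$. The matrix $\Delta=W_t-M'$ satisfies
$$|\langle\Delta,H\rangle|\le\theta:=\tau/16+3\rho .$$
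Consequently $\|\Pi\Delta\|_F\le\theta$ and $\|\Delta\Pi\|_F\le\theta$ for all orthogonal projectors $\Pi$ of rank at most $4r$. By Weyl's inequality,
$$\sigma_{4r+1}(W_t)\le\sigma_{2r+1}(\Delta)\le\theta/\sqrt{2r}.$$
Let $\Pi$ project onto the row space of $M'$. Using (3),
$$\|P_tW_t-M'\|_F\le\|P_t\Delta\|_F+\|(I-P_t)W_t\Pi\|_F+\|\Delta\Pi\|_F\le4\theta .$$
Therefore $\|Z_{t+1}-M\|_F\le\tau/4+13\rho\le\tau/2$. Induction completes the proof. ∎

### 3.2 Verifying the sufficient condition under the random models

From now on, write
$$\Lambda=\log(2n),\qquad\delta=\sqrt{r/L}.$$
The following proposition is proved in Section 4.

**Proposition 2 (Restricted isometry after clipping).** *There are constants $C_1,C_2$ with the following property. Let $r\ge1$ and $K=C_1\Lambda^4$, and assume $\Lambda^9\delta\le1$. In either model, with probability at least $1-\frac12d^{-10}$, all $G,H\in\mathcal K_r\cap\mathbb V$ satisfy*
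$$\|\mathcal BH-[\mathcal BH]_K\|_{L_1}\le K\delta, \tag{13}$$
$$\big|\langle[\mathcal BG]_K,\mathcal BH\rangle-\langle G,H\rangle\big|\le C_2\Lambda^9\delta . \tag{14}$$

*Proof of Theorems 1 and 2.* For a sufficiently large $C$, condition (5) implies $L\ge C'r\Lambda^{18}$ with any prescribed $C'$. Indeed, if $L\le d^2$ then $\Lambda\le4\log d$. Otherwise $r\le\sqrt L$ and $\Lambda\le2\log L$. Proposition 2, with $64r$ in place of $r$, then gives (7) and (8). Hoeffding's inequality gives (9), so Proposition 1 applies.

It remains to count operations. Evaluating $\mathcal B$ on a factored iterate takes $O(rL)$ transforms. The adjoint is
$$\mathcal B^*u=\frac1n\sum_lD_l^*F^*\operatorname{diag}(u^\circ_l)FD_l ,$$
where $u^\circ_l$ is the $l$th pattern of $u^\circ$. In the two-sided model we take the upper right block. Thus applying $W_t$ or $W_t^*$ to a vector costs $O(n\log d)$.

Let $P_t$ project onto the range of $(W_tW_t^*)^qW_t\Omega$, where $\Omega$ is a complex Gaussian matrix with $4r$ columns. If $W_t$ has rank at most $4r$, then $P_tW_t=W_t$ almost surely. Otherwise, by [23, Theorems 9.1 and 9.2],
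$$\|(I-P_t)W_t\|\le\big(1+\|\Omega_2\|^2\|\Omega_1^{-1}\|^2\big)^{1/(4q+2)}\sigma_{4r+1}(W_t),$$
where $\Omega_1$ is a square Gaussian matrix, $\Omega_2$ is Gaussian, and all their dimensions are at most $d$. The expression in parentheses is at most $d^C$ with probability $1-d^{-10}$. So $q=O(\log d)$ ensures (3), at the stated cost. ∎

**Remark.** The proof of Proposition 2 uses $\mathbb E|g|^4=2$ only for the diagonal of $H$. Suppose instead that $|g|=1$ and $\mathbb Eg^2=0$. Each $FD_l/\sqrt d$ then defines an orthonormal basis. Under (5), with the same probability, these $L$ bases and the standard basis determine every density matrix of rank $r$ among all density matrices. To see this, note that the difference of two states with equal data has zero diagonal, so (11) and (12) apply with $\eta=0$. Tomography from whole bases was proposed as a further direction in [7].

## 4 Proof of Proposition 2

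We abbreviate $\mathcal K=\mathcal K_r$. The phrase "with high probability" means that the failure probability is at most $(2n)^{-20}$. The exponent can be raised by enlarging the constants. We intersect only a few such events, which gives the probability in Proposition 2.

For $x\in\mathbb C^d$, define $\hat x\in\mathbb C^n$ by $\hat x_{lk}=(FD_lx)_k$. With entrywise products,
$$\mathcal A(xy^*)=\hat x\,\overline{\hat y},\qquad\mathcal A(H^*)=\overline{\mathcal A(H)},\qquad\|\hat x\|_{L_2}\le\mu\|x\|.$$
The matrix $H_{SA}$ agrees with $H$ on $S\times A$ and is zero elsewhere. The five lemmas below are proved in Appendix B.

### 4.1 Vectors, crosses and diagonals

**Lemma 1.** *Let $K_0=C_0\Lambda$. With high probability, every $y\in\mathbb C^d$ satisfies*
$$\big\|\hat y-[\hat y]_{K_0\|y\|}\big\|_{L_2}\le K_0\|y\|/\sqrt L . \tag{15}$$

A *cross* is a matrix $e_jx^*+ye_j^*$ with $x_j=y_j=0$.

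**Lemma 2.** *With high probability, every cross $H\in\mathbb V$ satisfies*
$$\big|\|\mathcal AH\|_{L_2}^2-\|H\|_F^2\big|\le C\sqrt{\Lambda/L}\,\|H\|_F^2 .$$

**Lemma 3.** *Fix a $1$-Lipschitz function $\phi:\mathbb R\to\mathbb R$ with $\phi(0)=0$, and let $\xi(h)=\sum_j(|g_{1j}|^2-1)h_j$. With high probability, every $h\in\mathbb R^d$ with $\|h\|_1\le\sqrt r$ satisfies*
$$\Big|\frac1n\sum_i\phi\big(\mathcal B(\operatorname{diag}h)_i\big)-\mathbb E\phi(\xi(h))\Big|\le C\sqrt\Lambda\,\delta .$$

### 4.2 Blocks

Let $S,A\subseteq\{1,\dots,d\}$ be disjoint, and let $s=|S|+|A|$. An *atom* is a matrix $xy^*$ with
$$\operatorname{supp}x\subseteq S,\quad\|x\|_\infty\le s^{-1/2},\qquad\operatorname{supp}y\subseteq A,\quad\|y\|\le1 .$$
The *blocks* are the elements of
$$\mathcal H(S,A)=\{H\in\sqrt r\,\operatorname{conv}(\text{atoms}):\ \|H\|_F\le1\}.$$

**Lemma 4.** *For every $H\in\mathcal K$ there is a partition $I_0,\dots,I_{t_*}$ of $\{1,\dots,d\}$, with $|I_0|=1$ and $t_*\le\log_2d$, that has the following property. If $S\subseteq I_t$, $A=(I_0\cup\dots\cup I_t)\setminus S$ and $A'\subseteq A$, then $H_{SA'}$ and $(H_{A'S})^*$ belong to $6\mathcal H(S,A)$.*

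We measure blocks in two seminorms. The first is
$$N_0(v)=\min\{\delta\|u\|_\infty+\|z\|_{L_1}:\ v=u+z\}.$$
For the second, fix $K\ge1$. Let $\mathcal U_A$ consist of the vectors $u$ such that $\|u\|_\infty\le K$ and $\|u-\mathcal AG\|_{L_1}\le K\delta$ for some $G$ supported in $A\times A$ with $\|G\|_*\le10\sqrt r$. Define
$$N_A(v)=K^{-1}\sup_{u\in\mathcal U_A}\langle u,v\rangle .$$
Both seminorms are bounded by $\|\cdot\|_{L_1}$ and are invariant under complex conjugation. Neither depends on the mask entries outside $A$.

**Lemma 5.** *With high probability, for all disjoint $S,A$ and all $H\in\mathcal H(S,A)$,*
$$N_0(\mathcal AH)\le C\Lambda^3\delta\qquad\text{and}\qquad N_A(\mathcal AH)\le C\Lambda^3\delta .$$
*The constant does not depend on $K$.*

### 4.3 Large measurements carry little mass

Let $H\in2\mathcal K$ have zero diagonal, and apply Lemma 4 to $H/2$. Write $H^{(t)}$ for the principal submatrix on $I_0\cup\dots\cup I_t$. Thus $H^{(0)}=0$ and $H^{(t_*)}=H$.

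Fix $t\ge1$, and put $I=I_t$ and $J=I_0\cup\dots\cup I_{t-1}$. For $S\subseteq I$ and $T=I\setminus S$, define
$$R_S=H_{SJ}+H_{JS},\qquad X_S=H_{ST}+H_{TS},\qquad Q=H_{II}.$$
If $S$ is a uniformly random subset of $I$, then
$$H^{(t)}=H^{(t-1)}+R_I+Q,\qquad Q=2\,\mathbb E_SX_S . \tag{16}$$
By Lemmas 4 and 5, both $N_0(\mathcal AR_S)$ and $N_0(\mathcal AX_S)$ are at most $C\Lambda^3\delta$. Summing (16) over $t$ gives $N_0(\mathcal AH)\le C\Lambda^4\delta$.

Next let $h$ be real with $\operatorname{diag}h\in\mathcal K$. Apply Lemma 3 with $\phi(z)=(|z|-C\sqrt\Lambda)_+$. Hoeffding's inequality gives $\mathbb E\phi(\xi(h))\le1/n$, and so $N_0(\mathcal B(\operatorname{diag}h))\le C\sqrt\Lambda\,\delta$.

Every $H\in\mathcal K$ can be written as
$$H=H_0+\operatorname{diag}h_1+\mathrm i\operatorname{diag}h_2, \tag{17}$$
where $H_0\in2\mathcal K$ has zero diagonal, and $h_1,h_2$ are real with $\operatorname{diag}h_1,\operatorname{diag}h_2\in\mathcal K$. Hence $N_0(\mathcal BH)\le K\delta$ for all $H\in10\mathcal K$, provided that $K=C_1\Lambda^4$ with $C_1$ large enough. This means that $\mathcal BH=u+z$ with $\|u\|_\infty\le K$ and $\|z\|_{L_1}\le K\delta$. Since clipping selects the nearest point of the disk, (13) follows, and it holds on all of $10\mathcal K$.

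### 4.4 Invariance under sign changes

Define the symmetric form
$$\beta(G,H)=\langle[\mathcal BG]_K,[\mathcal BH]_K\rangle ,$$
and write $a\approx b$ when $|a-b|\le CK^2\delta$. All matrices at which we evaluate $\beta$ lie in $10\mathcal K$. By (13),
$$\beta(G,H)\approx\langle[\mathcal BG]_K,\mathcal BH\rangle . \tag{18}$$
The right side is real-linear in $H$. By symmetry, $\beta$ therefore respects sums of boundedly many terms, and arbitrary averages, in either argument up to $\approx$.

Let $H\in2\mathcal K\cap\mathbb V$ have zero diagonal, and keep the notation of (16). Suppose that $G\in10\mathcal K$ has zero diagonal and is supported in $A\times A$, where $A=J\cup T$. Then $[\mathcal AG]_K\in\mathcal U_A$ by (13). Lemmas 4 and 5, with (18), give
$$\beta(G,R_S)\approx0,\qquad\beta(G,X_S)\approx0 . \tag{19}$$
The same is true with $S$ and $T$ exchanged, and $X_S=X_T$. We draw two consequences.

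First, taking $S=I$ in (19) gives $\beta(H^{(t-1)},R_I)\approx0$. For every $S$, (19) also gives $\beta(G,X_S)\approx0$ when $G$ is $H^{(t-1)}$, $R_T$ or $R_S$. Adding these three relations and averaging over $S$ shows that $\beta(H^{(t-1)}+R_I,Q)\approx0$. Thus
$$\beta(H^{(t)},H^{(t)})\approx\beta(H^{(t-1)},H^{(t-1)})+\beta(R_I,R_I)+\beta(Q,Q). \tag{20}$$

Second, let $\epsilon_j=-1$ on $S$ and $\epsilon_j=1$ on $T$, and put
$$R^\epsilon=R_T-R_S,\qquad Q^\epsilon=H_{SS}+H_{TT}-X_S .$$
By (19), $\beta(R_T,R_S)\approx0$, $\beta(H_{TT},X_S)\approx0$ and $\beta(H_{SS},X_S)\approx0$. Hence, for every choice of signs,
$$\beta(R_I,R_I)\approx\beta(R^\epsilon,R^\epsilon),\qquad\beta(Q,Q)\approx\beta(Q^\epsilon,Q^\epsilon). \tag{21}$$

### 4.5 Averaging over the signs

Keep the masks and $H$ fixed, and let the signs be independent and uniform. We have
$$R^\epsilon=\sum_{j\in I}\epsilon_jR_{\{j\}},\qquad Q^\epsilon=\sum_{j<j'\in I}\epsilon_j\epsilon_{j'}\big(H_{jj'}e_je_{j'}^*+H_{j'j}e_{j'}e_j^*\big).$$
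Each sum consists of disjointly supported crosses in $\mathbb V$ with orthonormal random coefficients. Let $(Y,Y^\epsilon)$ stand for either $(R_I,R^\epsilon)$ or $(Q,Q^\epsilon)$. Lemma 2 gives
$$\mathbb E_\epsilon\|\mathcal AY^\epsilon\|_{L_2}^2=\|Y\|_F^2+O\big(\sqrt{\Lambda/L}\big). \tag{22}$$

We now show that clipping has little effect on (22). We can write $\mathcal AY^\epsilon=u+z$, where each $u_i$ is a polynomial of degree at most two in the signs, and
$$\mathbb E_\epsilon|u_i|^2\le C\Lambda^2,\qquad\mathbb E_\epsilon\|z\|_{L_2}^2\le C\Lambda^2/L .$$
For $Q^\epsilon$, take $z=0$ and use $|g|\le\mu$. For $R^\epsilon$, apply (15) to the row and the column of each $R_{\{j\}}$. This splits $\mathcal AR_{\{j\}}$ into a vector with entries at most $C\Lambda\|R_{\{j\}}\|_F$ and a remainder of $L_2$ norm at most $C\Lambda\|R_{\{j\}}\|_F/\sqrt L$. The signed sums of these two parts are $u$ and $z$.

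Let $p=2\Lambda+2$. Theorem A.4 gives $(\mathbb E_\epsilon|u_i|^p)^{1/p}\le C\Lambda^2\le K/e$ if $C_1$ is large enough. Therefore
$$\mathbb E_\epsilon(|u_i|-K)_+^2\le K^{2-p}\,\mathbb E_\epsilon|u_i|^p\le C\Lambda^4e^{-2\Lambda}\le C/n .$$
It follows that $\mathbb E_\epsilon\|\mathcal AY^\epsilon-[\mathcal AY^\epsilon]_K\|_{L_2}^2\le C\Lambda^2/L$. By (22) and the triangle inequality,
$$\mathbb E_\epsilon\,\beta(Y^\epsilon,Y^\epsilon)=\|Y\|_F^2+O\big(\Lambda/\sqrt L\big).$$
Insert this into (21), and sum (20) over the $O(\Lambda)$ values of $t$. We obtain
$$\big|\beta(H,H)-\|H\|_F^2\big|\le C\Lambda K^2\delta\le C\Lambda^9\delta \tag{23}$$
for all $H\in2\mathcal K\cap\mathbb V$ with zero diagonal.

In the coded diffraction model we must also treat the diagonal terms of (17). The vector $[\mathcal B(\operatorname{diag}h)]_K$ is constant on each pattern, so it is orthogonal to $\mathcal AH_0$. The two diagonal terms are orthogonal under $\beta$, because one has real measurements and the other has imaginary ones. Finally, $\mathbb E\xi(h)^2=\|h\|^2$ because $\mathbb E|g|^4=2$. Lemma 3 with $\phi(z)=[z]_K^2/(2K)$, together with Hoeffding's inequality, gives
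$$\beta(\operatorname{diag}h,\operatorname{diag}h)\approx\|h\|^2\qquad\text{for }h=h_1,h_2 .$$

Thus (23) holds on $\mathcal K\cap\mathbb V$ in both models. Applying it to $(G+H)/2$ and $(G-H)/2$, subtracting, and using (18) proves (14). ∎

## Appendix A. Tools from probability and functional analysis

We use Hoeffding's inequality, the bounded differences inequality, symmetrization and the contraction principle in their usual forms (see [24]). We also use the following results.

**Theorem A.1 (Talagrand; see [25, Theorem 2.1.13]).** *Let $\gamma$ have independent complex entries of modulus at most $\mu$. If $\varphi$ is convex and $\lambda$-Lipschitz, then for all $t\ge1$,*
$$\mathbb P\{\varphi(\gamma)>\mathbb E\varphi(\gamma)+C\lambda\sqrt t\}\le e^{-t}.$$

**Theorem A.2 (Matrix Khintchine and Hoeffding bounds; see [26]).** *Let $Y_1,\dots,Y_q$ be independent centered random matrices with at most $N$ rows and columns. Then*
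$$\mathbb E\Big\|\sum_iY_i\Big\|\le C\Big(\log(2N)\sum_i\mathbb E\|Y_i\|^2\Big)^{1/2}.$$
*If $\|Y_i\|\le\lambda$ for all $i$, then $\mathbb P\{\|\sum_iY_i\|\ge t\}\le2N\exp(-t^2/(8q\lambda^2))$.*

**Theorem A.3 (Grothendieck; see [27]).** *If the rows of $X$ and $Y$ have Euclidean norm at most one, then*
$$XY^*\in2\operatorname{conv}\{xy^*:\ \|x\|_\infty,\|y\|_\infty\le1\}.$$

**Theorem A.4 (Bonami; see [28, Chapter 9]).** *If $u$ is a complex polynomial of degree at most two in independent uniform signs, then $(\mathbb E|u|^p)^{1/p}\le2p\,(\mathbb E|u|^2)^{1/2}$ for all $p\ge2$.*

## Appendix B. Proofs of the main lemmas

For $x\in\mathbb C^d$, define a linear map on mask arrays by $(\mathcal F_x\gamma)_{lk}=\sum_jF_{kj}\gamma_{lj}x_j$. At the actual masks its value is $\hat x$. Parseval's identity gives
$$\|\mathcal F_x\gamma\|_{L_2}\le\|x\|_\infty\|\gamma\|_F/\sqrt L . \tag{24}$$

### B.1 Proof of Lemma 1

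For $s\le d$, let $\mathcal Y_s$ be the set of vectors with at most $s$ nonzero entries, each of modulus at most $s^{-1/2}$. For $y\in\mathcal Y_s$, let $\varphi_y$ be the $L_2$ distance from $\hat y$ to the set $\{u:\|u\|_\infty\le C\sqrt\Lambda\}$.

Hoeffding's inequality gives $\mathbb E\varphi_y\le1/n$. As a function of the masks, $\varphi_y$ is convex, and it is $(sL)^{-1/2}$-Lipschitz by (24). As a function of $y$, it is $\mu$-Lipschitz. The set $\mathcal Y_s$ has a $1/n$-net with at most $e^{Cs\Lambda}$ points. Theorem A.1 and a union bound show that, with high probability,
$$\varphi_y\le C\sqrt{\Lambda/L}\qquad\text{for all $s$ and all }y\in\mathcal Y_s .$$

Now let $y$ be a unit vector, with entries sorted by decreasing modulus. Its restriction to the positions $2^t,\dots,2^{t+1}-1$ lies in $c_t\mathcal Y_{2^t}$, where $c_t=2^{t/2}|y|_{(2^t)}$. Comparing each group with the preceding one gives $\sum_tc_t^2\le3$, and hence $\sum_tc_t\le C\sqrt\Lambda$. Summing over the groups, we get $\hat y=u+z$ with $\|u\|_\infty\le C\Lambda$ and $\|z\|_{L_2}\le C\Lambda/\sqrt L$. This implies (15). ∎

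### B.2 Proof of Lemma 2

Fix $j$. For a cross $H=e_jx^*+ye_j^*$,
$$\mathcal A(H)_{lk}=F_{kj}g_{lj}\overline{\hat x_{lk}}+\overline{F_{kj}g_{lj}}\,\hat y_{lk},$$
and $g_{lj}$ is independent of $(\hat x,\hat y)$. The mixed term in $\mathbb E|\mathcal A(H)_{lk}|^2$ vanishes in both models. In the coded diffraction model it contains the factor $\mathbb Eg^2=0$. In the two-sided model one of $x,y$ is zero. Therefore $\mathbb E|\mathcal A(H)_{lk}|^2=\|H\|_F^2$. Parseval's identity also gives
$$\frac1d\sum_k|\mathcal A(H)_{lk}|^2\le2\mu^4\|H\|_F^2 .$$

The crosses in $\mathbb V$ with center $j$ form a space of dimension at most $2d$. On this space, $\|\mathcal AH\|_{L_2}^2$ is an average of $L$ independent Hermitian forms, each with norm at most $2\mu^4$ and with mean the identity. Theorem A.2 and a union bound over $j$ finish the proof. ∎

### B.3 Proof of Lemma 3

Put $\xi_{lj}=|g_{lj}|^2-1$ and $\xi_l(h)=\sum_j\xi_{lj}h_j$. Then
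$$\mathcal B(\operatorname{diag}h)_{lk}=\xi_l(h)-\frac1L\sum_{l'}\xi_{l'}(h).$$
By Hoeffding's inequality, $\max_j|L^{-1}\sum_l\xi_{lj}|\le C\sqrt{\Lambda/L}$ with high probability. The subtracted mean is then at most $C\sqrt\Lambda\,\delta$ for all admissible $h$.

Symmetrization and contraction, with independent signs $\epsilon_l$, give
$$\mathbb E\sup_{\|h\|_1\le\sqrt r}\Big|\frac1L\sum_l\phi(\xi_l(h))-\mathbb E\phi(\xi(h))\Big|\le4\sqrt r\;\mathbb E\max_j\Big|\frac1L\sum_l\epsilon_l\xi_{lj}\Big|\le C\sqrt\Lambda\,\delta .$$
Changing one mask changes the supremum by at most $C\sqrt r/L$. The bounded differences inequality completes the proof. ∎

### B.4 Proof of Lemma 4

Write $H=XY^*$ with $\|X\|_F^2=\|Y\|_F^2=\|H\|_*$. In terms of the rows $X_j$ and $Y_j$, define
$$w_j=\frac{\|X_j\|^2+\|Y_j\|^2}{2\sqrt r},\qquad\text{so that}\quad\sum_jw_j\le1 .$$
After rescaling the rows, Theorem A.3 gives
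$$H\in4\sqrt r\,\operatorname{conv}\{xy^*:\ |x_j|,|y_j|\le\sqrt{w_j}\ \text{ for all }j\}.$$
Sort the weights in decreasing order, and let $I_t$ contain the indices in positions $2^t,\dots,2^{t+1}-1$. On $I_t$ we have $w_j\le2^{-t}$, while $s=|S|+|A|<2^{t+1}$. So the restrictions of $x$ and $y$ to $S$ have entries of modulus at most $\sqrt{2/s}$. Their restrictions to $A'$ have norm at most one. The claim follows because $4\sqrt2<6$. ∎

### B.5 Proof of Lemma 5

Fix nonempty disjoint sets $S$ and $A$. Let $g_S$ and $g_A$ denote the mask entries with coordinates in these sets. Condition on $g_A$, and assume that (15) holds for all $y$ supported in $A$. This assumption involves only $g_A$, and it is implied by the event of Lemma 1. Until the final union bound, expectations and probabilities refer to $g_S$. Let $N$ be either $N_0$ or $N_A$. It is now a fixed seminorm, with $N\le\|\cdot\|_{L_1}\le\|\cdot\|_{L_2}$.

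**Step 1: a fixed block.** We claim that
$$\mathbb EN(\mathcal AH)\le C\Lambda^2\delta\qquad\text{for every }H\in\mathcal H(S,A). \tag{25}$$
Write $H=\sum_{j\in S}e_jh_j^*$, where each $h_j$ is supported in $A$ and $\sum_j\|h_j\|^2\le1$. Define
$$v_{lk}=\sum_{j\in S}F_{kj}g_{lj}\,\overline{\big[(\hat h_j)_{lk}\big]_{K_0\|h_j\|}} .$$
The patterns $v_1,\dots,v_L$ are independent and centered. Independence of the $g_{lj}$ together with (15) gives the first bound below, and Hoeffding's inequality gives the second:
$$\mathbb E\|\mathcal AH-v\|_{L_2}^2\le K_0^2/L,\qquad\mathbb E\|v\|_\infty^2\le CK_0^2\Lambda\le C\Lambda^3 .$$
Since $N_0(v)\le\delta\|v\|_\infty$, this proves (25) for $N_0$.

For $u\in\mathcal U_A$, with associated matrix $G$, we have
$$\langle u,v\rangle\le K\delta\|v\|_\infty+\langle\mathcal AG,v\rangle\le K\delta\|v\|_\infty+10\sqrt r\,\|W\|,$$
where
$$W=\sum_l\frac1n\big(D_l^*F^*\operatorname{diag}(v_l)FD_l\big)_{AA}.$$
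Because of the restriction to $A\times A$, the factors $D_l$ involve only $g_A$. The summands are therefore independent and centered, and their norms are at most $\mu^2\|v\|_\infty/L$. Theorem A.2 gives $\mathbb E\|W\|\le C\Lambda^2/\sqrt L$. This proves (25) for $N_A$.

**Step 2: replacing blocks by bounded operators.** To an atom $xy^*$ associate the linear operator
$$\Gamma_{x,y}\gamma=\overline{[\hat y]_{K_0}}\cdot\mathcal F_x\gamma,\qquad\gamma\in\mathbb C^{L\times S}.$$
Operator norms are taken from the Frobenius norm to $L_2$. By (24),
$$\|\Gamma_{x,y}\|\le\lambda:=K_0/\sqrt{sL}.$$
For each block fix a convex representation $H=\sqrt r\sum_ip_ix_iy_i^*$, and set $\Gamma_H=\sqrt r\sum_ip_i\Gamma_{x_i,y_i}$. The Cauchy–Schwarz inequality and (15) show that, for every value of $g_S$,
$$\|\mathcal AH-\Gamma_Hg_S\|_{L_1}\le\sqrt r\sum_ip_i\|\hat x_i\|_{L_2}\big\|\hat y_i-[\hat y_i]_{K_0}\big\|_{L_2}\le C\Lambda\delta . \tag{26}$$
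In particular, (25) gives $\mathbb EN(\Gamma_Hg_S)\le C\Lambda^2\delta$.

**Step 3: covering numbers.** The pairs $(x,y)$ that define atoms have a Euclidean $n^{-3}$-net with at most $e^{Cs\Lambda}$ points. Moving a pair to its net point changes $\Gamma_{x,y}$ by at most $C\lambda/n^2$. This follows from (24) and the bound $\|\hat y-\hat y'\|_\infty\le\mu\sqrt d\,\|y-y'\|$.

For $q\le4L$, sample $q$ atoms independently from the representation of $H$. By Theorem A.2, some sample has an average operator within $C\lambda\sqrt{\Lambda/q}$ of $\Gamma_H/\sqrt r$. Rounding the sampled atoms to the net preserves this bound, up to a constant. Hence the operators $\Gamma_H$ are covered by $e^{Cqs\Lambda}$ balls of radius $C\lambda\sqrt{r\Lambda/q}$.

Let $\nu_*$ be the integer with $L\le4^{\nu_*}<4L$. For $0\le\nu\le\nu_*$, take $q=4^\nu$ and choose one block from each ball that contains some $\Gamma_H$. This gives maps $\pi_\nu:\mathcal H(S,A)\to\mathcal H(S,A)$, each taking at most $\exp(C4^\nu s\Lambda)$ values, such that
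$$\|\Gamma_H-\Gamma_{\pi_\nu H}\|\le\varepsilon_\nu:=C2^{-\nu}\lambda\sqrt{r\Lambda}.$$
It matters that the approximants are themselves blocks. They have Frobenius norm at most one, so (25) applies to them. The sampled averages need not have this property.

**Step 4: chaining.** Define the links
$$\Delta_0=\Gamma_{\pi_0H},\qquad\Delta_\nu=\Gamma_{\pi_\nu H}-\Gamma_{\pi_{\nu-1}H}\quad(1\le\nu\le\nu_*).$$
At level $\nu$ there are at most $\exp(C4^\nu s\Lambda)$ possible links. Each has norm at most $C\varepsilon_\nu$, and each satisfies $\mathbb EN(\Delta_\nu g_S)\le C\Lambda^2\delta$ by Step 2.

The function $\gamma\mapsto N(\Delta_\nu\gamma)$ is convex and $C\varepsilon_\nu$-Lipschitz. By Theorem A.1, outside an event of probability at most $e^{-30s\Lambda}$, all links at all levels satisfy
$$N(\Delta_\nu g_S)\le C\Lambda^2\delta+C\varepsilon_\nu\sqrt{4^\nu s\Lambda}\le C\Lambda^2\delta .$$
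The remainder is bounded deterministically:
$$N\big((\Gamma_H-\Gamma_{\pi_{\nu_*}H})g_S\big)\le\varepsilon_{\nu_*}\,\mu\sqrt{Ls}\le C\Lambda^{3/2}\delta .$$
There are $O(\Lambda)$ levels. Summing over them and using (26), we obtain $N(\mathcal AH)\le C\Lambda^3\delta$ for all $H\in\mathcal H(S,A)$.

Finally, at most $(2d)^s\le e^{s\Lambda}$ pairs $(S,A)$ have $|S|+|A|=s$. A union bound over these pairs, over $s$ and over the two seminorms, together with Lemma 1, completes the proof. ∎
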